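\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Sobl}{\mathscr{W}_{\mathrm{loc}}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lp}[2]{\lambda^{\prime,#2}_{#1}}
\newcommand{\lpp}[2]{\lambda^{\prime\prime,#2}_{#1}}
\DeclareMathOperator{\trace}{trace}

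\begin{document}

\title[Optimal growth conditions for generalized principal eigenvalues]
{Optimal growth conditions for generalized principal eigenvalues of nonlinear elliptic operators in $\RN$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider locally elliptic, positively homogeneous operators in $\RN$, $N\ge2$. We find the necessary and sufficient growth condition, on the coefficients and on the weight, for the inequality $\lambda''\le\lambda'$ between the generalized principal eigenvalues of Berestycki and Rossi and for the associated maximum principle. The operator need not be convex and the potential may be unbounded from above. The result is new for linear operators too. We also show that $\lambda'$ is always the threshold for the maximum principle.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this article is the eigenvalue problem
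$$F(D^2\psi,D\psi,\psi,x)+\lambda\psi\,=\,0\quad\text{in }\RN,$$
for a fully nonlinear, positively $1$-homogeneous elliptic operator $F$ with measurable and possibly unbounded coefficients. We determine exactly which growth of the coefficients allows one to compare its generalized principal eigenvalues and to deduce a maximum principle from a positive supersolution.

In a bounded domain the sign of the principal eigenvalue decides whether the maximum principle holds. This is due to Berestycki, Nirenberg and Varadhan \cite{BNV} for linear operators in non-smooth domains, and to Quaas and Sirakov \cite{QS08} and Armstrong \cite{Arm09} for nonlinear operators. In unbounded domains Berestycki and Rossi \cite{BR15} use three numbers. Two of them, $\lambda_1$ and $\lambda_1''$, are defined by supersolutions that are positive, respectively bounded away from zero. The third, $\lambda_1'$, is defined by bounded positive subsolutions. For $L=\trace(aD^2)+b\cdot D+c$ they prove that $\lambda_1'\le\lambda_1$. They also prove that $\lambda_1''\le\lambda_1'$, and that $\lambda_1''>0$ implies the maximum principle, provided
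\begin{equation}\label{E1.1}
|a(x)|\le C(1+|x|)^2,\qquad b(x)\cdot x\le C(1+|x|)^2,\qquad c(x)\le C.
\end{equation}
Biswas and Roychowdhury \cite[Theorems~2.2 and~2.4]{BiRo} extend these results to convex nonlinear operators, under the two-sided version of \eqref{E1.1}. Both papers also treat subsolutions of polynomial growth and, for bounded coefficients, of exponential growth. Nordmann \cite{N21} considers other boundary conditions, for bounded coefficients. Maillard and Tough \cite{MT25} relate $\lambda_1'$ and $\lambda_1''$ to the survival of branching processes with bounded branching rate. They show that the equality $\lambda_1''=\lambda_1'$ conjectured in \cite{BR15} is true for self-adjoint operators and false in general; see also \cite{R26}.

Thus the inequality $\lambda_1''\le\lambda_1'$ cannot be turned into an equality, and what remains is to find its range of validity. It is observed in \cite{BR15}, partly following Pinchover, that the powers in the first two conditions of \eqref{E1.1} cannot be raised. This leaves open the role of the third condition, which is superfluous for $\Delta+c$ by \cite[Theorem~1.7(i)]{BR15}. Our main result answers the question completely in terms of nondecreasing bounds $\Lambda,\gamma,\delta$ for the diffusion, the drift and the potential. For $N\ge2$, the inequality $\lambda_1''\le\lambda_1'$ holds for all operators obeying these bounds, convex or not, if and only if
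$$\int_1^\infty\frac{\D r}{\Lambda(r)/r+\gamma(r)+\sqrt{\Lambda(r)\delta(r)}}\,=\,\infty .$$
We obtain a necessary and sufficient condition for weights of arbitrary growth as well. In particular, if $a$ and $b$ are bounded, then $c$ may grow like $|x|^2\log^2|x|$. It may not grow like $|x|^2\log^{2+\varepsilon}|x|$, even if $b=0$ and $a$ is uniformly close to the identity.

Some ingredients have a history. The proof of sufficiency is a quantitative form of a device in \cite[Theorem~4.2]{BR15}, where a barrier is added to the supersolution with two different small coefficients. Growth conditions of a similar shape are classical in the uniqueness theory of linear parabolic equations \cite{T36,AB66,Bo66,KK80} and in tests for the explosion of diffusions \cite{K60}. The proof of necessity uses a phenomenon known in periodic homogenization \cite{C98,AO07}: dividing by an oscillating positive solution can create a large effective drift.

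Section~\ref{S-main} contains the assumptions, the results and an informal explanation of the growth condition. All proofs are in Section~\ref{S-proof}.

\section{Statement of main results}\label{S-main}

\subsection{Model and assumptions}
Let $\cS_N$ be the space of symmetric $N\times N$ matrices, $M^+$ the positive part of $M\in\cS_N$, and $\sB_R$ the open ball of radius $R$ about the origin. Let $F:\cS_N\times\RN\times\RR\times\RN\to\RR$ be Borel measurable, and write $F[u]=F(D^2u,Du,u,x)$. We use two of the four hypotheses of \cite{BiRo} and keep their labels.
\begin{itemize}
\item[(H1)] $F(tM,tp,tu,x)=tF(M,p,u,x)$ for all $t\ge0$.
\item[(H3)] For each $R$ there are constants $0<\lambda_R\le\Lambda_R$ and $C_R$ such that, for $|x|\le R$,
\begin{align*}
\cM_R^-(M')-C_R(|p'|+|u'|)&\le F(M+M',p+p',u+u',x)-F(M,p,u,x)\\
&\le\cM_R^+(M')+C_R(|p'|+|u'|),
\end{align*}
where $\cM_R^\pm$ are the Pucci operators with ellipticity constants $\lambda_R,\Lambda_R$.
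\end{itemize}
These two are always in force. The other two are (H2), convexity in $(M,p,u)$, and (H4), continuity of $F(M,0,0,x)$. They are used only in Theorem~\ref{T2.4}(ii). Sub- and supersolutions belong to $\Sobl^{2,N}$ and satisfy their inequalities almost everywhere.

A \emph{weight} is a function $\beta:\RN\to(0,\infty)$. Following \cite{BR15,BiRo}, we set
\begin{align*}
\lambda_1^+(F)&=\sup\{\lambda:\ \exists\,\psi>0,\ F[\psi]+\lambda\psi\le0\text{ in }\RN\},\\
\lp{\beta}{+}(F)&=\inf\{\lambda:\ \exists\,\psi,\ 0<\psi\le\beta,\ F[\psi]+\lambda\psi\ge0\text{ in }\RN\},\\
\lpp{\beta}{+}(F)&=\sup\{\lambda:\ \exists\,\psi\ge\beta,\ F[\psi]+\lambda\psi\le0\text{ in }\RN\},
\end{align*}
with $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$. The choice $\beta\equiv1$ gives $\lp{1}{+}$ and $\lpp{1}{+}$. We say that $F$ satisfies the \emph{$\beta^+$-MP} if $F[u]\ge0$ in $\RN$ and $\sup u/\beta<\infty$ imply $u\le0$. The ``minus'' eigenvalues and the $\beta^-$-MP for $F$ are the corresponding ``plus'' notions for
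$$G(M,p,u,x)=-F(-M,-p,-u,x).$$
For linear operators we omit the sign.

Growth is measured by four nondecreasing functions
$$\Lambda,\ \delta,\ B:[0,\infty)\to[1,\infty),\qquad\gamma:[0,\infty)\to[0,\infty),$$
on which no regularity or doubling condition is imposed.

\begin{definition}
The class $\cF(\Lambda,\gamma,\delta)$ consists of all $F$ such that
\begin{equation}\label{E2.1}
F\Bigl(M+M',p+\tau\frac{x}{|x|},u+v,x\Bigr)-F(M,p,u,x)\le\Lambda(|x|)\trace M'^+ +\gamma(|x|)\tau+\delta(|x|)v
\end{equation}
for all $M,M',p,u$, all $x\ne0$ and all $\tau,v\ge0$.
\end{definition}

A linear operator belongs to this class when $a(x)\le\Lambda(|x|)I$, $b(x)\cdot x\le\gamma(|x|)|x|$ and $c(x)\le\delta(|x|)$. Inequality \eqref{E2.1} is preserved by suprema and infima, so Bellman and Isaacs operators are included. It also holds whenever the three structure functions in \cite[(H3)]{BiRo} are bounded by $\Lambda(|x|)$, $\gamma(|x|)$ and $\delta(|x|)$. Note that $F$ satisfies (H1), (H3) or \eqref{E2.1} exactly when $G$ does.

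Put
$$q(r)=\frac{\Lambda(r)}{r}+\gamma(r)+\sqrt{\Lambda(r)\delta(r)}.$$
Our growth condition is
\begin{equation}\label{O}\tag{O}
\int_1^\infty\frac{\D r}{q(r)+\Lambda(r)h'(r)}=\infty\quad
\begin{array}{l}\text{for every nondecreasing, locally Lipschitz}\\ h:[1,\infty)\to\RR\text{ with }h\le\log B.\end{array}
\end{equation}
It is not affected when $\Lambda$, $\gamma$, $\delta$ or $\log B$ is multiplied by a constant.

\subsection{Main results}
The first theorem replaces the growth hypotheses of \cite[Theorems~2.2(ii) and~2.4]{BiRo} by a necessary and sufficient one, and dispenses with (H2) and (H4).

\begin{theorem}\label{T2.1}
Let $N\ge2$. The following are equivalent.
\begin{itemize}
\item[(i)] Condition \eqref{O} holds.
\item[(ii)] For every $F\in\cF(\Lambda,\gamma,\delta)$ and every weight with $\sup\beta(x)/B(|x|)<\infty$ we have
$$\lpp{\beta}{+}(F)\le\lp{\beta}{+}(F)\quad\text{and}\quad\lpp{\beta}{-}(F)\le\lp{\beta}{-}(F).$$
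\item[(iii)] For every such $F$ and $\beta$, the $\beta^\pm$-MP holds if $\lpp{\beta}{\pm}(F)>0$.
\end{itemize}
For $N=1$ it is still true that \textup{(i)} implies \textup{(ii)} and \textup{(iii)}.
\end{theorem}

If \eqref{O} fails, then so do (ii) and (iii), already for smooth and almost isotropic linear operators.

\begin{theorem}\label{T2.2}
Let $N\ge2$ and $\eta>0$, and suppose that \eqref{O} fails. Then there are a smooth weight $\beta\le B(|x|)$ and an operator $L=\trace(aD^2)+b\cdot D+c$ with smooth coefficients such that
$$\lambda''_\beta(L)>0\quad\text{and}\quad\lambda'_\beta(L)=-\infty .$$
Here $a\le\Lambda(|x|)I$, $|b|\le\gamma(|x|)$, $c\le\delta(|x|)$, and $a=\alpha a_0$ with $\alpha$ a positive function and $|a_0-I|\le\eta$. If $\int_1^\infty\D r/q<\infty$, one can take $\beta\equiv1$ and $|c|\le\delta(|x|)$.
\end{theorem}

For bounded weights the function $h$ drops out of the condition.

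\begin{corollary}\label{C2.1}
Let $N\ge2$. Then $\lpp{1}{\pm}(F)\le\lp{1}{\pm}(F)$ for all $F\in\cF(\Lambda,\gamma,\delta)$ if and only if $\int_1^\infty\D r/q=\infty$. The same equivalence holds for the subclass of smooth linear operators with $a\le\Lambda I$, $|b|\le\gamma$ and $|c|\le\delta$.
\end{corollary}

\begin{corollary}\label{C2.2}
If $\Lambda,\gamma$ are constant and $\int_1^\infty\delta^{-1/2}\,\D r=\infty$, then $\lpp{1}{\pm}(F)\le\lp{1}{\pm}(F)$ for all $F\in\cF(\Lambda,\gamma,\delta)$. If $\int_1^\infty\delta^{-1/2}\,\D r<\infty$, $N\ge2$ and $\eta>0$, then there is an operator $L=\trace(aD^2)+c$ with smooth coefficients such that
$$|a-I|\le\eta,\qquad|c|\le\delta(|x|),\qquad\lambda_1''(L)>0,\qquad\lambda_1'(L)=-\infty.$$
\end{corollary}

\begin{example}\label{Ex2.1}
All exponents below are nonnegative.
\begin{itemize}
\item[(a)] Let $\Lambda=(1+r)^l$, $\gamma=(1+r)^j$, $\delta=(1+r)^d$ and $\log B=(1+r)^m$. Then \eqref{O} holds if and only if $j\le1$, $l+d\le2$ and $l+m\le2$.
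\item[(b)] Let $\Lambda=(1+r)^2$, $\gamma=1+r$, $\delta=\log^d(e+r)$ and $\log B=\log^m(e+r)$. Then \eqref{O} holds if and only if $d\le2$ and $m\le2$.
\item[(c)] Let $\Lambda,\gamma,\delta$ be constant and $\log B=r\omega(r)$, with $\omega\ge1$ nondecreasing. Then \eqref{O} is T\"acklind's condition $\int_1^\infty\D r/\omega=\infty$.
\end{itemize}
The two regimes of \cite[Theorem~2.4]{BiRo} are (a) with $l=j=d=0$, $m=1$, and (b) with $d=0$, $m=1$.
\end{example}

The restriction on the potential is a higher-dimensional effect. On the line only the drift matters.

\begin{theorem}\label{T2.3}
Let $N=1$. Then $\lpp{1}{\pm}(F)\le\lp{1}{\pm}(F)$ for all $F\in\cF(\Lambda,\gamma,\delta)$ if and only if $\int_1^\infty\D r/(1+\gamma)=\infty$.
\end{theorem}

By \cite[Theorem~2.5]{BiRo}, the condition $\lp{\beta}{\pm}(F)\ge0$ is necessary for the maximum principle. Our last result says that the strict inequality is sufficient, whatever the growth of $F$ and $\beta$. It may be compared with the survival criterion of \cite{MT25} and with \cite[Theorem~1]{N21}. Part (ii) extends \cite[Theorem~2.2(i)]{BiRo} to weights.

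\begin{theorem}\label{T2.4}
Let $\beta$ be bounded away from zero on compact sets.
\begin{itemize}
\item[(i)] The operator $F+\lambda$ satisfies the $\beta^\pm$-MP if $\lambda<\lp{\beta}{\pm}(F)$, and does not if $\lambda>\lp{\beta}{\pm}(F)$.
\item[(ii)] If \textup{(H2)} and \textup{(H4)} also hold, then $\lp{\beta}{\pm}(F)\le\lambda_1^\pm(F)$.
\end{itemize}
\end{theorem}

\subsection{Motivation}
The following picture is heuristic and is not used in the proofs. Suppose that $L$ is linear, $L\psi=-\varepsilon\psi$ and $Lu\ge0$, with $0<u\le\beta\le\psi$. Then $u/\psi$ is a bounded strict subsolution for the diffusion with matrix $a$ and drift $b+2aD\log\psi$. This forces the diffusion to explode, along paths on which $\psi$ is comparable to $\beta$.

The integral in \eqref{O} is the time needed to reach infinity, and its denominator collects four sources of outward speed. Tangential diffusion gives $\Lambda/r$, and the drift gives $\gamma$. Growth of $\psi$ like $e^{h}$ gives $\Lambda h'$. Finally, a potential of size $\delta$ lets $\psi$ oscillate with frequency $\sqrt{\delta/\Lambda}$ while staying bounded. If the oscillation is tangential and the off-diagonal entry of $a$ oscillates in phase with $D\psi$, the result is a radial speed of order $\sqrt{\Lambda\delta}$. This last mechanism needs two dimensions.

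\section{Proofs of main results}\label{S-proof}
Since $F$ may be replaced by $G$, we treat the ``plus'' statements only. We begin with a standard touching lemma.

\begin{lemma}\label{L3.1}
Let $v_1,v_2$ be of class $\Sobl^{2,N}$ near $x_0$, with $v_1\ge v_2$ and $v_1(x_0)=v_2(x_0)$. If $f$ is continuous and $F[v_1]-F[v_2]\le f$ near $x_0$, then $f(x_0)\ge0$.
\end{lemma}

\begin{proof}
Let $z=v_1-v_2$ and suppose that $f(x_0)<0$. By (H3) and $z(x_0)=0$, the function $\cM_R^-(D^2z)-C_R|Dz|$ is bounded above by a negative constant in a small ball about $x_0$. It equals $\trace(aD^2z)+b\cdot Dz$ for some bounded measurable $a,b$ with $a\ge\lambda_RI$. For small $\varepsilon>0$ the function $z+\varepsilon|x-x_0|^2$ is then a supersolution of this linear operator with a strict interior minimum. This contradicts Aleksandrov's maximum principle \cite[Theorem~9.1]{GT}.
\end{proof}

The next lemma turns a subsolution that is positive somewhere into one that is positive everywhere.

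\begin{lemma}\label{L3.2}
Let $\beta$ be bounded away from zero on compact sets and let $\Omega\subset\RN$ be open. Suppose that $F[u]\ge0$ in $\Omega$, $0<\sup_\Omega u/\beta<\infty$, and $\limsup_{x\to y}u(x)\le0$ for all $y\in\partial\Omega$. Then there is $\psi$ with $0<\psi\le\beta$ and $F[\psi]\ge0$ in $\RN$.
\end{lemma}

\begin{proof}
After a translation and a normalization, $u\le\beta$ in $\Omega$ and $u>0$ on $\bar\sB_\rho\subset\Omega$. Choose a smooth $g>0$ on $[0,\infty)$ with $|g'|\le1/2$. Such a $g$ can be taken below any prescribed positive nonincreasing function: take $g(r)=\int_r^\infty m$ with $m>0$ smooth and small enough. With $p=1/g$ and $r=|x|$, put $\zeta(x)=\kappa\exp(-\int_0^rp)$. Since $|p'|\le p^2/2$,
$$\cM_R^-(D^2\zeta)-C_R(|D\zeta|+\zeta)\ge\Bigl[\frac{\lambda_R}{2}p^2-\frac{(N-1)\Lambda_R}{r}p-C_R(p+1)\Bigr]\zeta .$$
Take $R$ to be the least integer above $r$. We choose $g$, and then $\kappa>0$, so small that the right-hand side is nonnegative for $r\ge\rho$, that $\zeta\le\beta$ in $\RN$, and that $\zeta\le u/2$ on $\bar\sB_\rho$.

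Let $\Phi$ be smooth and convex, with $\Phi(t)=1$ for $t\le1/2$ and $\Phi(t)=t$ for $t\ge3/2$. Then $\Phi'\ge0$ and $\Phi-t\Phi'\ge0$. Define $\psi=\zeta\,\Phi(u/\zeta)$ in $\Omega$ and $\psi=\zeta$ outside $\Omega$. We have $\psi=u$ near $\bar\sB_\rho$ and $\psi=\zeta$ near $\partial\Omega$. As $Du\in L^{2N}_{\rm loc}(\Omega)$, it follows that $\psi\in\Sobl^{2,N}(\RN)$. Also $0<\psi\le2\beta$. In $\Omega\setminus\bar\sB_\rho$, with $t=u/\zeta$,
$$(D^2\psi,D\psi,\psi)=\Phi'\,(D^2u,Du,u)+(\Phi-t\Phi')(D^2\zeta,D\zeta,\zeta)+(\zeta\Phi''Dt\otimes Dt,0,0).$$
Hence (H1) and (H3) give $F[\psi]\ge\Phi'F[u]\ge0$ there. In $\sB_\rho$ we have $F[\psi]=F[u]\ge0$, and outside $\Omega$ we have $F[\psi]=F[\zeta]\ge0$. Thus $\psi/2$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2.4}]
(i) If $F+\lambda$ violates the $\beta^+$-MP, Lemma~\ref{L3.2} with $\Omega=\RN$ gives $\lp{\beta}{+}(F)\le\lambda$. If $\lambda>\lp{\beta}{+}(F)$, then by definition $F+\lambda$ has a subsolution $0<\psi\le\beta$, which violates the $\beta^+$-MP.

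(ii) Under (H1)--(H4), the Dirichlet problem in $\sB_n$ has a positive and a negative eigenfunction in $\Sobl^{2,N}(\sB_n)\cap C(\bar\sB_n)$, with eigenvalues $\lambda_1^\pm(F,\sB_n)$ \cite[Theorem~1.1]{QS08}. These eigenvalues decrease to $\lambda_1^\pm(F)$ \cite[Lemmas~3.1 and~3.2]{BiRo}. Apply Lemma~\ref{L3.2} in $\sB_n$ to $F+\lambda_1^+(F,\sB_n)$ and to $G+\lambda_1^-(F,\sB_n)$, and let $n\to\infty$.
\end{proof}

We turn to the sufficiency of \eqref{O}. The first task is to convert this condition into the parameters of a barrier, which we do by convex duality. For $k\ge1$ let
$$\tau_k=\frac{2^k}{q(2^k)},\qquad T_k=\frac{4^k}{\Lambda(2^k)},\qquad\delta_k=\delta(2^k),\qquad b_k=1+\log B(2^k),$$
so that
\begin{equation}\label{E3.1}
\frac1{\tau_k}=\frac1{T_k}+\frac{\gamma(2^k)}{2^k}+\sqrt{\frac{\delta_k}{T_k}}.
\end{equation}

\begin{lemma}\label{L3.3}
Assume \eqref{O}, and let an integer $k_0\ge0$ and a number $V>0$ be given. Then there are $K>k_0$ and numbers $\nu_{k_0+1}\ge\dots\ge\nu_K>0=\nu_{K+1}$ with $\nu_k\le1/\delta_k$ and
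\begin{equation}\label{E3.2}
\sum_{k=k_0+1}^K\min\bigl\{\tau_k,2\sqrt{T_k\nu_k}\bigr\}-\sum_{k=k_0+1}^K(\nu_k-\nu_{k+1})b_k\ \ge\ V.
\end{equation}
\end{lemma}

\begin{proof}
All indices in this proof exceed $k_0$. Let $f_k(E)=(1/\tau_k+E/T_k)^{-1}$, a convex and strictly decreasing function of $E\ge0$. Call a finite or infinite sequence $(E_k)$ admissible if $E_k\ge0$ and $\sum_{j\le k}E_j\le b_k$ for each $k$.

\smallskip\noindent\textbf{Step 1.} Given an infinite admissible sequence, let $h$ be continuous, equal to $-1$ on $[1,2^{k_0+1}]$, and with $h'=2^{-k}E_k$ on $(2^k,2^{k+1})$. Then $h\le\log B$. On $(2^k,2^{k+1})$ we have $q\ge q(2^k)/2$ and $\Lambda\ge\Lambda(2^k)$, so this interval contributes at most $2f_k(E_k)$ to the integral in \eqref{O}. Hence $\sum_kf_k(E_k)=\infty$.

Let $V_K$ be the minimum of $\sum_{k\le K}f_k(E_k)$ over admissible $(E_k)_{k\le K}$. If $V_K$ were bounded, a diagonal limit of minimizers would be an infinite admissible sequence with finite sum. So we can fix $K$ with $V_K\ge V$.

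\smallskip\noindent\textbf{Step 2.} The problem defining $V_K$ is convex and has a strictly feasible point. By the Kuhn--Tucker theorem there are multipliers $m_k\ge0$ such that, with $\nu_k=\sum_{k\le i\le K}m_i$,
$$V_K=\sum_{k\le K}\ \min_{E\ge0}\bigl(f_k(E)+\nu_kE\bigr)-\sum_{k\le K}m_kb_k ,$$
and the minima are attained. As $f_K$ is strictly decreasing, $\nu_K>0$. Testing with $E=0$ and $E=\sqrt{T_k/\nu_k}$ gives \eqref{E3.2}.

Finally, replace $\nu_k$ by $\min\{\nu_k,1/\delta_k\}$, which is still nonincreasing in $k$. The first sum in \eqref{E3.2} does not change, because $\tau_k\le\sqrt{T_k/\delta_k}$ by \eqref{E3.1}. The second sum equals $\nu_{k_0+1}b_{k_0+1}+\sum_{k>k_0+1}\nu_k(b_k-b_{k-1})$, so it does not increase.
\end{proof}

From now on $\vartheta$ is a fixed smooth nondecreasing function with $\vartheta=0$ on $(-\infty,1/2]$ and $\vartheta=1$ on $[1,\infty)$.

\begin{theorem}\label{T3.1}
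Let $N\ge1$ and assume \eqref{O}. Let $F\in\cF(\Lambda,\gamma,\delta)$ and $\sup\beta(x)/B(|x|)<\infty$. If $\lpp{\beta}{+}(F)>0$, then $F$ satisfies the $\beta^+$-MP.
\end{theorem}

\begin{proof}
Take $\varepsilon>0$ and $\psi\ge\beta$ with $F[\psi]\le-\varepsilon\psi$. Suppose that $F[u]\ge0$, $\sup u/\beta<\infty$ and $u(x_0)>0$. Dividing $u$ by a constant, we may assume that $u\le\psi$ and $u\le B(|x|)$. Fix $k_0$ with $|x_0|\le2^{k_0}$, fix $\sigma_0\ge0$ with $e^{-\sigma_0}\le u(x_0)/2$, and let $\kappa_0=u(x_0)/(2\psi(x_0))$. Let $V>\sigma_0$ be arbitrary and take $K$ and $\nu_k$ from Lemma~\ref{L3.3}. We shall bound $V$ in terms of $\sigma_0,\kappa_0,\varepsilon$ and $N$, which is absurd. Indices range over $k_0<k\le K$, and $m_k=\nu_k-\nu_{k+1}\ge0$.

\smallskip\noindent\textbf{Step 1.} We construct a barrier. Let
$$H_k=\frac{\min\{\tau_k,2\sqrt{T_k\nu_k}\}}{\nu_k},\qquad H(r)=\sum_kH_k\,\vartheta(2^{-k}r),\qquad\chi(x)=e^{H(|x|)}.$$
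For $2^{k-1}\le r\le2^k$ we have $0\le H'\le C2^{-k}H_k$ and $|H''|\le C4^{-k}H_k$. By \eqref{E3.1}, on the corresponding annulus
$$\frac{\Lambda\trace(D^2\chi)^++\gamma|D\chi|+\delta\chi}{\chi}\le C\Bigl(\frac{H_k^2}{T_k}+\frac{H_k}{\tau_k}+\delta_k\Bigr)\le\frac{C_N}{\nu_k},$$
where $C_N\ge1$ depends only on $N$. In $\bar\sB_{2^{k_0}}$ we have $\chi=1$ and $\delta\le1/\nu_{k_0+1}$. Since $\nu_k$ is nonincreasing, \eqref{E2.1} gives, for all $\kappa,\mu>0$,
\begin{equation}\label{E3.3}
F[\kappa\psi+\mu\chi]\le-\varepsilon\kappa\psi+\frac{C_N}{\nu_k}\mu\chi\quad\text{in }\sB_{2^k}.
\end{equation}
Put $d_k=\sum_{j\le k}H_j-b_k$. Exchanging the order of summation, we can write \eqref{E3.2} as $\sum_km_kd_k\ge V$. As $\sum_km_k=\nu_{k_0+1}\le1$, we get
\begin{equation}\label{E3.4}
\sum_km_k(d_k-\sigma_0)^+\ge V-\sigma_0>0.
\end{equation}
In particular $\sigma_1:=\max_kd_k>\sigma_0$.

\smallskip\noindent\textbf{Step 2.} For $\sigma\in[\sigma_0,\sigma_1]$ let $k(\sigma)$ be the least $k$ with $d_k\ge\sigma$, and let
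$$\kappa(\sigma)=\max_{|x|\le2^{k(\sigma)}}\frac{u-e^{-\sigma}\chi}{\psi}.$$
Both $k(\sigma)$ and $\kappa(\sigma)$ are nondecreasing, and $\kappa_0\le\kappa(\sigma)\le1$. On the sphere $|x|=2^{k(\sigma)}$ we have $e^{-\sigma}\chi\ge e^{b_{k(\sigma)}}>u$. So the maximum is attained at an interior point $x_\sigma$, where $\kappa(\sigma)\psi+e^{-\sigma}\chi$ touches $u$ from above. Lemma~\ref{L3.1} and \eqref{E3.3} yield
$$\frac{e^{-\sigma}\chi(x_\sigma)}{\psi(x_\sigma)}\ge\frac{\varepsilon\kappa_0}{C_N}\,\nu_{k(\sigma)}.$$
For $\sigma<\sigma'\le\sigma_1$ we may use $x_\sigma$ as a competitor for $\kappa(\sigma')$, and we find
$$\kappa(\sigma')-\kappa(\sigma)\ge\bigl(1-e^{\sigma-\sigma'}\bigr)\frac{\varepsilon\kappa_0}{C_N}\,\nu_{k(\sigma)}.$$
Thus $\kappa'(\sigma)\ge\varepsilon\kappa_0\nu_{k(\sigma)}/C_N$ almost everywhere. Moreover $\nu_{k(\sigma)}=\sum_{k\ge k(\sigma)}m_k\ge\sum_{k:\,d_k\ge\sigma}m_k$. Since $\kappa$ is monotone, integration and \eqref{E3.4} give
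$$1\ge\int_{\sigma_0}^{\sigma_1}\kappa'(\sigma)\,\D\sigma\ge\frac{\varepsilon\kappa_0}{C_N}\sum_km_k(d_k-\sigma_0)^+\ge\frac{\varepsilon\kappa_0}{C_N}(V-\sigma_0).$$
This is the announced bound on $V$.
\end{proof}

For the converse we use the variable $s=\log r$. Given $h$ as in \eqref{O}, let $\hat h(s)=h(e^s)-h(1)$ for $s\ge0$ and $\hat h(s)=0$ for $s<0$. The integral in \eqref{O} is the total mass of the measure
$$\mu_h(\D s)=\frac{\D s}{q(r)/r+\Lambda(r)r^{-2}\hat h'(s)}\quad\text{on }(0,\infty).$$
The Cauchy--Schwarz inequality gives
\begin{equation}\label{E3.5}
\mu_h([s_1,s_2])\ge(s_2-s_1)^2\Bigl(\int_{s_1}^{s_2}\bigl(q/r+\Lambda r^{-2}\hat h'\bigr)\D s\Bigr)^{-1}.
\end{equation}
Since $rq(r)$ and $\Lambda(r)$ are nondecreasing, it follows that for $s\ge1$
\begin{equation}\label{E3.6}
\mu_h([s-1,s])\ge\frac{e^{-2}}{q(r)/r+\Lambda(r)r^{-2}\bigl(\hat h(s)-\hat h(s-1)\bigr)}.
\end{equation}

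The functions $\Lambda,\gamma,\delta,h$ may be very irregular, and different terms of the denominator may dominate at different scales. The next lemma extracts regular parameters from them. In the application, $t$ is the time spent per unit of $s$, $n$ and $\xi$ are the frequency and the amplitude of an oscillation, and $e^P$ is the weight. We write $C$ and $c_0$ for large and small positive constants that do not depend on the point.

\begin{lemma}\label{L3.4}
Let $0<\eta<1/4$ and suppose that $\mu_h$ is finite. Then there are a closed set $\Sigma\subset[2,\infty)$ and smooth functions $t>0$, $\ell>0$, $g\ge0$, $n\ge1$, $P$ and $\xi$ of $s\in\RR$ such that, with $r=e^s$ and $p=P'$, the following hold.
\begin{itemize}
\item[(a)] $t$ is bounded and integrable, $|t'|\le\eta t/2$ and $|t''|\le Ct$.
\item[(b)] $0\le P\le\hat h$, $p\ge0$ and $p'+\eta p\ge0$.
\item[(c)] $r^2/(t\ell)\le\Lambda(r)$ and $rg/t\le\gamma(r)$.
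\item[(d)] $0\le\xi\le1$, $\xi=0$ outside $\Sigma$, and $n\le Ct\delta(r)$ on $\Sigma$. The first two derivatives of $\xi$ and of $\log n$ are bounded.
\item[(e)] $\displaystyle\frac{1+p+\xi^2n}{\ell+n}+\frac{g}{1+g}\ge c_0$ for $s\ge3$.
\item[(f)] If $\Lambda\equiv1$, then $\ell=r^2/t$, and $n\le C\ell$ for $s\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Mollifying in $s$ with a kernel supported in $(0,1)$, we get smooth nondecreasing functions $\Lambda_1,\gamma_1$ with $\Lambda(r/e)\le\Lambda_1(r)\le\Lambda(r)$ and $\gamma(r/e)\le\gamma_1(r)\le\gamma(r)$. Let $J(s)$ be the multiple of $\vartheta(s)e^{-\eta s}$ with integral one, and put $P=J*\hat h$. Then (b) holds, because $J$ is supported in $[0,\infty)$ and $J'\ge-\eta J$. In addition $p(s)\ge c_0(\hat h(s-1)-\hat h(s-2))$. The function
\begin{equation}\label{E3.7}
t(s)=C_0\int\exp\Bigl(-\frac\eta2\sqrt{1+(s-s')^2}\Bigr)\mu_h(\D s')
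\end{equation}
satisfies (a), and $t(s)\ge c_0C_0\,\mu_h([s-2,s-1])$. Define
$$\ell=\frac{r^2}{t\Lambda_1},\qquad g=\frac{t\gamma_1}{r},\qquad U=t\delta.$$
Then (c) holds. If $C_0$ is large, \eqref{E3.6} at the point $s-1$ shows that
\begin{equation}\label{E3.8}
\frac{1+p}{\ell}+g+\sqrt{\frac U\ell}=t\Bigl[\frac{(1+p)\Lambda_1}{r^2}+\frac{\gamma_1}{r}+\frac{\sqrt{\Lambda_1\delta}}{r}\Bigr]\ge3\quad\text{for }s\ge2.
\end{equation}
By (a), (b) and monotonicity,
\begin{equation}\label{E3.9}
e^{-3s}\ell(s)\text{ is nonincreasing, and }e^{3s}U(s),\ e^{3s}g(s),\ e^{3s}p(s)\text{ are nondecreasing.}
\end{equation}

\smallskip\noindent\textbf{Step 2.} Let
$$n_0(s)=\max\Bigl\{1,\ \sup_{s'\in\RR}\,e^{-3|s-s'|}\min\{\ell(s'),U(s')\}\Bigr\}.$$
Using \eqref{E3.9} for $U$ when $s'\le s$, and for $\ell$ when $s'\ge s$, we see that
\begin{equation}\label{E3.10}
\min\{\ell,U\}\le n_0\le\max\{1,\ell,U\}.
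\end{equation}
The function $\log n_0$ is $3$-Lipschitz. Let $\log n$ be a mollification of it, so that $n\ge1$ and $c_0n_0\le n\le Cn_0$. If $\Lambda\equiv1$, then $\log\ell$ is $3$-Lipschitz too, whence $n_0\le\max\{1,\ell\}$. This gives (f), since $t$ is bounded.

Put $S=\{s\ge2:n_0(s)\le U(s)\}$ and let $\Sigma$ be the closure of $S+(\frac14,\frac74)$. Let $\xi$ be the mollification of the indicator function of $S+(\frac12,\frac32)$ by a kernel supported in $(-\frac14,\frac14)$. Then $\xi=1$ on $S+1$ and $\xi=0$ outside $\Sigma$. For $s\in\Sigma$ there is $s'\in S\cap[s-2,s]$, and so $n(s)\le Cn_0(s')\le CU(s')\le CU(s)$. This proves (d).

\smallskip\noindent\textbf{Step 3.} To prove (e), let $s\ge3$ and $s'=s-1$. If $g(s')\ge1$, then $g(s)\ge e^{-3}$ and we are done. Otherwise \eqref{E3.8} shows that at $s'$ either $\ell\le1+p$ or $\ell\le U$.

Suppose that $s'\in S$. Then $\xi(s)=1$, and $\ell\le1+p+n_0$ at $s'$ by \eqref{E3.10}. By \eqref{E3.9}, $\ell+n\le C(1+p+\xi^2n)$ at $s$.

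Suppose that $s'\notin S$. Then $U<n_0\le\max\{1,\ell\}$ at $s'$, by \eqref{E3.10}. So $\ell\le U$ forces $\ell<1$, and in either case $\ell$ and $n_0$ are at most $1+p$ at $s'$. By \eqref{E3.9}, $\ell+n\le C(1+p)$ at $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2.2}]
We may assume that $\eta<1/4$, and it is enough to achieve $|a_0-I|\le2\eta$. Choose $h$ with $\mu_h$ finite, taking $h\equiv0$ if $\int_1^\infty\D r/q<\infty$, and apply Lemma~\ref{L3.4}. We work first in the plane, with polar coordinates $r=e^s$, $\theta$ and the orthonormal frame $e_r,e_\theta$. The mean in $\theta$ is denoted by $\langle\cdot\rangle$. The construction contains a small amplitude $A\in(0,1)$. Until $A$ is fixed in Step~3, the constants $C$ and those implied by $O(\cdot)$ do not depend on it.

\smallskip\noindent\textbf{Step 1.} We define the oscillation and its corrector. Take $\varrho\in C_c^\infty(-1,1)$ with $0\le\varrho\le1$ and $\varrho=1$ on $[-\frac12,\frac12]$, and put
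$$z(s,\theta)=\xi(s)\sum_{j\ge0}\varrho\bigl(\log_2n(s)-j\bigr)\cos(2^j\theta).$$
For each $s$ at most two consecutive indices contribute, and they satisfy $n/2<2^j<2n$. For one of them the factor $\varrho$ equals $1$ and $4^j\ge n^2/2$. Therefore, for $0\le i,l\le2$,
\begin{equation}\label{E3.11}
|\partial_s^i\partial_\theta^lz|\le Cn^l\mathbf 1_\Sigma,\qquad|z_\theta|\le C\xi n,\qquad\langle z_\theta^2\rangle\ge\tfrac14\xi^2n^2.
\end{equation}
We can write $z_\theta^2-\langle z_\theta^2\rangle=\sum_m\omega_m(s)\cos m\theta$. For each $s$ at most four frequencies $m$ occur, all in $(n/2,4n)$, and $|\omega_m|\le C\xi^2n^2$, $|\omega_m'|+|\omega_m''|\le Cn^2$. Hence
$$\varphi=\frac{2A^2}{(1+\eta)n}\sum_m\frac{\omega_m}{m^2}\cos m\theta$$
is smooth and satisfies, for $0\le i,l\le2$,
\begin{equation}\label{E3.12}
(1+\eta)\varphi_{\theta\theta}=\frac{2A^2}{n}\bigl(\langle z_\theta^2\rangle-z_\theta^2\bigr),\qquad|\partial_s^i\partial_\theta^l\varphi|\le CA^2n^{l-1},\qquad|\varphi_\theta|\le CA^2\xi^2.
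\end{equation}

\smallskip\noindent\textbf{Step 2.} We define the operator and a positive solution. Let $v=Az_\theta/n$, so that $|v|\le CA\le\eta$ for small $A$. Let
$$a_0=e_r\otimes e_r+(1+\eta)\,e_\theta\otimes e_\theta+v\,(e_r\otimes e_\theta+e_\theta\otimes e_r).$$
Then $|a_0-I|\le2\eta$. In polar coordinates,
\begin{align*}
\cA f&:=r^2\trace(a_0D^2f)=f_{ss}+\eta f_s+(1+\eta)f_{\theta\theta}+2v(f_{s\theta}-f_\theta),\\
\Gamma(f,\tilde f)&:=r^2a_0Df\cdot D\tilde f=f_s\tilde f_s+v(f_s\tilde f_\theta+f_\theta\tilde f_s)+(1+\eta)f_\theta\tilde f_\theta.
\end{align*}
For $r\ge1$ define
$$L_0f=\frac1t\Bigl[\frac{\cA f}{\ell+n}+\frac{g}{1+g}f_s\Bigr]=\alpha\trace(a_0D^2f)+b\cdot Df,\qquad\alpha=\frac{r^2}{t(\ell+n)},\quad b=\frac{rg}{t(1+g)}e_r.$$
By (c), $\alpha\le\Lambda$ and $|b|\le\gamma$. In the unit disc, where $v=0$, use the same formulas and cut them off, so that near the origin $\alpha$ is a positive constant, $a_0=I$ and $b=0$. Then the coefficients are smooth in $\RR^2$, with $\alpha\le C\Lambda$, $|b|\le\gamma$ and $|a_0-I|\le2\eta$.

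Put
$$Y=P+Az,\qquad\psi=e^Y,\qquad c=-\frac{L_0\psi}{\psi},\qquad L=L_0+c.$$
Thus $L\psi=0$. In the unit disc $\psi=1$ and $c=0$. Outside it,
$$-c=\frac1t\Bigl[\frac{p'+\eta p+A\,\cA z+\Gamma(Y,Y)}{\ell+n}+\frac{g}{1+g}(p+Az_s)\Bigr].$$
Here $p'+\eta p$, $p$ and $\Gamma(Y,Y)$ are nonnegative. So \eqref{E3.11} and (d) give
$$c\le\frac{Cn}{t}\mathbf 1_\Sigma\le C\delta.$$
If $h\equiv0$, then $P\equiv0$ and $\Gamma(Y,Y)\le Cn^2\mathbf 1_\Sigma$, and so $|c|\le C\delta$.

\smallskip\noindent\textbf{Step 3.} For $r>1$ we have $L(\psi f)=\psi\,\tilde Lf$, where
$$\tilde Lf=\frac1t\Bigl[\frac{\cA f+2\Gamma(Y,f)}{\ell+n}+\frac{g}{1+g}f_s\Bigr].$$
We claim that, for $A$ small, the function
$$w(s,\theta)=-\int_s^\infty t(s')\,\D s'+t(s)\varphi(s,\theta)$$
satisfies
\begin{equation}\label{E3.13}
\tilde Lw\ge c_1\quad\text{for }s\ge3,
\end{equation}
with a constant $c_1>0$. By (a) and \eqref{E3.12},
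$$w_s=t\bigl(1+O(A^2/n)\bigr),\quad w_\theta=O(A^2\xi^2)\,t,\quad w_{ss}=t'+O(A^2)\,t,\quad w_{s\theta}=O(A^2)\,t.$$
Also $Y_s=p+O(A)$ and $Y_\theta=Az_\theta$. Thus, for small $A$,
\begin{align*}
\cA w&\ge t\Bigl[\frac\eta2+(1+\eta)\varphi_{\theta\theta}-CA^2\Bigr],\\
2Y_s(w_s+vw_\theta)&\ge t\,[\,p-CA\,],\\
2vY_\theta w_s&\ge t\Bigl[\frac{2A^2z_\theta^2}{n}-CA^4\Bigr],\\
2(1+\eta)Y_\theta w_\theta&\ge-CA^3\xi^2n\,t.
\end{align*}
The left-hand sides add up to $\cA w+2\Gamma(Y,w)$. By \eqref{E3.12} the terms containing $\varphi_{\theta\theta}$ and $z_\theta^2$ combine to $2A^2t\langle z_\theta^2\rangle/n$. With \eqref{E3.11} we obtain
$$\cA w+2\Gamma(Y,w)\ge t\Bigl[\frac\eta2-CA+p+\Bigl(\frac{A^2}2-CA^3\Bigr)\xi^2n\Bigr].$$
Now fix $A$ so small that the right-hand side is at least $c_0t(1+p+\xi^2n)$ for some $c_0>0$, and that $w_s\ge t/2$. Then \eqref{E3.13} follows from (e).

\smallskip\noindent\textbf{Step 4.} By (a), $t(s)\to0$ as $s\to\infty$. So $w$ tends to $0$ uniformly in $\theta$, and $w<0$ because $w$ is strictly increasing in $s$. For $0<\varepsilon<\min_\theta|w(3,\theta)|$ define
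$$u_\varepsilon=\psi\,\bigl((w+\varepsilon)^+\bigr)^3\quad\text{for }s\ge3,\qquad u_\varepsilon=0\quad\text{otherwise}.$$
This is a nonnegative $C^2$ function on $\RR^2$, positive for large $|x|$, and $u_\varepsilon\le\varepsilon^3\psi$. By convexity, \eqref{E3.13} and $w<0$,
\begin{equation}\label{E3.14}
Lu_\varepsilon\ge3c_1\psi\,\bigl((w+\varepsilon)^+\bigr)^2\ge\frac{3c_1}{\varepsilon}u_\varepsilon\quad\text{in }\RR^2.
\end{equation}
Let $\beta=\min\{1,e^{h(1)}\}\,e^{P}$. By (b), $\beta\le B(|x|)$, and $\beta\equiv1$ if $h\equiv0$. The ratio $\psi/\beta$ lies between two positive constants.

If $N\ge3$, write $x=(x',x'')\in\RR^2\times\RR^{N-2}$. Regard all the above functions as functions of $x'$, and add $\alpha(x')\Delta_{x''}$ to $L$. All the relations persist, and so do the bounds, since $|x'|\le|x|$ and $\Lambda,\gamma,\delta,B$ are nondecreasing.

For small $\kappa>0$, the operator $\kappa(L-1)$ obeys the bounds in the theorem. The function $\psi$ shows that $\lambda''_\beta(\kappa(L-1))\ge\kappa$. For every $\lambda\in\RR$, by \eqref{E3.14} with $\varepsilon$ small, $\kappa(L-1)+\lambda$ violates the $\beta^+$-MP. Theorem~\ref{T2.4}(i) then gives $\lambda'_\beta(\kappa(L-1))=-\infty$.
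\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2.1}]
Theorem~\ref{T3.1} says that (i) implies (iii). Next assume (i), and suppose that $\lp{\beta}{+}(F)<\lambda<\lpp{\beta}{+}(F)$. The operator $F+\lambda$ belongs to $\cF(\Lambda,\gamma,(1+|\lambda|)\delta)$, for which \eqref{O} still holds. By Theorem~\ref{T3.1} it satisfies the $\beta^+$-MP. But it has a subsolution $0<\psi\le\beta$, a contradiction. So (i) implies (ii). If (i) fails and $N\ge2$, the operator of Theorem~\ref{T2.2} violates (ii). It has a subsolution $0<\psi\le\beta$, so it violates (iii) as well.
\end{proof}

To check \eqref{O} in concrete cases, note that $\hat h(s)-\hat h(s-1)\le\log B(r)+|h(1)|$ and $q\ge\Lambda/r$. Integrating \eqref{E3.6} in $s$ therefore shows that
\begin{equation}\label{E3.15}
\int_1^\infty\frac{\D r}{q(r)+\Lambda(r)r^{-1}\log B(r)}=\infty\quad\Longrightarrow\quad\eqref{O}.
\end{equation}

\begin{proof}[Proof of Corollaries~\ref{C2.1} and~\ref{C2.2}]
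Corollary~\ref{C2.1} and the first part of Corollary~\ref{C2.2} follow from \eqref{E3.15} with $B\equiv1$ and Theorems~\ref{T2.1} and~\ref{T2.2}.

For the second part, carry out the construction above with $\Lambda\equiv1$, $\gamma\equiv0$ and $h\equiv0$. By Lemma~\ref{L3.4}(f), $\alpha$ lies between two positive constants. So $\alpha^{-1}L-1=\trace(a_0D^2)+\tilde c$ with $|\tilde c|\le C\delta$. The functions $\psi$ and $u_\varepsilon$ show as before that this operator has $\lambda_1''\ge1$ and $\lambda_1'=-\infty$. The rescaled operator $\trace(a_0(\kappa x)D^2)+\kappa^2\tilde c(\kappa x)$, with $\kappa$ small, has all the required properties.
\end{proof}

\begin{proof}[Verification of Example~\ref{Ex2.1}]
In (a) and (c) sufficiency follows from \eqref{E3.15}. In (b), with $d,m\le2$, inequality \eqref{E3.5} gives $\mu_h([s,2s])\ge c_0$ for all $s\ge1$, and so $\mu_h$ is infinite. For necessity take $h=\log B$ in (a) and (b), and $h(r)=\int_1^r\omega$ in (c).
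\end{proof}

It remains to deal with the line.

\begin{proof}[Proof of Theorem~\ref{T2.3}]
Suppose that the integral diverges. As in the proof of Theorem~\ref{T2.1}, it is enough to rule out functions $\psi\ge1$ and $0<u\le1$ with $F[\psi]\le-\varepsilon\psi$ and $F[u]\ge0$, where $\varepsilon>0$. Let $w=u/\psi\in(0,1]$. By Lemma~\ref{L3.1}, $w$ has no local maximum. So it is not constant on any interval and, after a reflection, $w'(x_1)>0$ for some $x_1$. For the same reason $w$ is then nondecreasing on $[x_1,\infty)$. On this half-line $w\ge w_1:=w(x_1)$, $\psi\le1/w_1$ and $z:=\psi^2w'\ge0$.

Choose $x_2\ge\max\{x_1,1\}$ with $z(x_2)>0$. We have $u''-w\psi''=z'/\psi$ and $u'-w\psi'=z/\psi$. Hence (H1) and \eqref{E2.1} give
$$\Lambda\,(z')^++\gamma z\ge\psi\bigl(F[u]-wF[\psi]\bigr)\ge\varepsilon w_1\quad\text{on }[x_2,\infty).$$
For $x>x_2$ it follows that $z'>0$ almost everywhere on the subset of $[x_2,x]$ where $z<\varepsilon w_1/(1+\gamma(x))$. As $z$ is locally absolutely continuous,
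$$z(x)\ge\min\Bigl\{z(x_2),\frac{\varepsilon w_1}{1+\gamma(x)}\Bigr\}.$$
Thus $w'\ge w_1^2z$ is not integrable, which contradicts $w\le1$.

Suppose now that the integral converges, so that $\gamma(r)\to\infty$. Let $\gamma_1$ be as in Lemma~\ref{L3.4}. Define $t$ by \eqref{E3.7}, with $\eta=C_0=1$ and with the finite measure $e^s\,\D s/(1+\gamma(e^s))$ on $(0,\infty)$ in place of $\mu_h$. Then $t\ge c_0r/(1+\gamma_1(r))$ for large $r=|x|$. Let $Lu=u''+bu'$, with $b$ smooth, $|b|\le\gamma(|x|)$, and $b=\gamma_1(|x|)\,x/|x|$ for $|x|\ge1$. The function $w(x)=-\int_{\log|x|}^\infty t$ satisfies $Lw\ge(t/r)(\gamma_1-2/r)\ge c_1>0$ for large $r$. As in Step~4 above, the functions $((w+\varepsilon)^+)^3$ show that $\lambda_1'(L)=-\infty$. On the other hand $L1=0$, so $\lambda_1''(L)\ge0$.
\end{proof}

We end with two comments on the scope of the results.

\begin{remark}
The class \eqref{E2.1} bounds the potential from above only, as does \eqref{E1.1}. For bounded weights our condition remains necessary under the two-sided bounds of \cite{BiRo}, by Corollary~\ref{C2.1}. For unbounded weights the potential constructed in Theorem~\ref{T2.2} may be very negative, and we do not claim necessity under two-sided bounds. For $N=1$ and unbounded weights we prove sufficiency only.
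\end{remark}

\begin{remark}
Theorem~\ref{T3.1} holds in any open set $\Omega\subset\RN$, with no regularity of the boundary, for subsolutions satisfying $\limsup_{x\to y}u(x)\le0$ at every $y\in\partial\Omega$. Indeed, $u-e^{-\sigma}\chi$ is negative near $\partial\Omega$, so the maximum over $\Omega\cap\bar\sB_{2^{k(\sigma)}}$ in Step~2 is still attained at an interior point. Consequently \eqref{E1.1} can be replaced by $\int_1^\infty\D r/q=\infty$ in \cite[Theorems~1.6(i) and~1.7(iii)]{BR15}.
\end{remark}

\end{document}
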